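\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Mixed Characteristic Cyclic Extensions from One Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_p$ be cyclic of prime order $p$. Saltman constructed a $C_p$ Galois
extension of a localized polynomial ring over $\Z$ which specializes to every
$C_p$ Galois extension of every semilocal ring, and he deduced that these
extensions lift in mixed characteristic. We give a short proof.

Let $u$ be the generic element of augmentation one in the group ring. The base
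ring is generated, up to localization, by the coefficients of $(u^p-1)/p$. The
extension is generated by the coefficients of an explicit product of conjugates
of $u$. The behavior at $p$ is settled by differentiating $u^p$. The proof uses
neither Kummer--Artin--Schreier theory nor descent of Galois extensions from
$\Z[\rho]$, where $\rho$ is a primitive $p$-th root of one. It also yields a
normal basis, and a polynomial over $\Z$ that generalizes the Artin--Schreier
polynomial.
\end{abstract}

\section*{Introduction}

Cyclic extensions of degree $p$ have two classical descriptions. In
characteristic $p$ one solves $Z^p-Z=a$. In other characteristics one adjoins a
primitive $p$-th root of one, $\rho$, extracts a $p$-th root, and descends.
Either description has free parameters, so an extension can be lifted from a
quotient ring by lifting its parameters. To lift from characteristic $p$ to
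characteristic $0$, one wants a single family defined over $\Z$.

Saltman found such a family \cite[Theorem~2.7]{S2}. It is a $C_p$ Galois
extension $S/R$, where $R$ is a polynomial ring over $\Z$ in $p-1$ variables
with one element inverted, and every $C_p$ Galois extension of a semilocal ring
$A$ has the form $S\otimes_RA$. Lifting over local rings of any characteristic
follows \cite[Corollary~2.8]{S2}. We reprove these two results as
Theorem~\ref{main} and Corollary~\ref{lift}.

The proof in \cite{S2} starts from the Kummer--Artin--Schreier polynomial over
$\Z[\rho]$ (see \cite{W}, \cite{OSS}). Most of the labor goes into removing
$\rho$. A generator of the given extension over $A\otimes\Z[\rho]$ is modified
several times, until the Galois group of $\Q(\rho)$ acts on it in a prescribed
way. As $\rho-1$ may be a zero divisor, this takes a calculus of auxiliary
operations with eighteen identities. One must then descend through the ramified
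extension $\Z[\rho]/\Z$. The sequel \cite{S3} recasts the degree $p$ theory in
terms of Galois module structure, develops operations on cyclic extensions, and
goes on to degree $p^n$.

Here the given extension is only asked to supply a normal basis. We construct
$R$ and $S$ as subrings of the ring carrying the generic normal basis, so that
the specialization map is there from the start. The one real task is to show
that $R$ is the fixed ring of $S$. With $p$ inverted this is Fourier inversion.
The powers of $p$ in the denominators are then removed by Lemma~\ref{key},
which rests on the formula $d\bigl((u^p-1)/p\bigr)=u^{p-1}du$.

Several ingredients are old. The use of a generic unit of the group ring is due
to Serre \cite{Se}. Suwa \cite{Su1}, \cite{Su2} developed it over rings and
related it to the Kummer--Artin--Schreier sequence. The exponents in our
product (\ref{v}) are those of the Stickelberger element. Such products of
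resolvents are familiar from the study of normal integral bases \cite{C} and of
cyclic extensions when $p$ is invertible \cite{S1}, \cite{Sm}, \cite{G}. What we
add is the observation that, formed in the group ring and combined with
Lemma~\ref{key}, this classical product already works over $\Z$.

Section one recalls standard facts, and section two contains the whole proof.
The rest is supplementary. In section three we recover the polynomial over
$\Z[\rho]$ of \cite[Theorem~1.4]{S2} and give one over $\Z$, which \cite{S2}
does not. In the appendix we check that our construction produces the very
extension defined in \cite{S2}. We do not discuss the Azumaya algebras studied
in the last section of that paper.

\section{The resolvent}

All rings are commutative, $p$ is any prime, and $C_p=\langle\sigma\rangle$.
Let $C_p$ act on a ring $B$ with fixed ring $A$. We use the following facts from
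\cite[Theorems 1.3, 3.4, 4.2 and Lemmas 1.6, 1.7]{CHR}.

\begin{enumerate}
\item[(G1)] $B/A$ is Galois if and only if, for every maximal ideal $M$ of $B$
and every $0<j<p$, some $b\in B$ has $\sigma^j(b)-b\notin M$.

\item[(G2)] If $B/A$ is Galois, then $B$ is faithfully flat over $A$, it has an
element of trace one, and the map $B\otimes_AB\to B^p$,
$b'\otimes b\mapsto(b'\sigma^j(b))_j$, is bijective.

\item[(G3)] Galois extensions are preserved by base change, and an equivariant
algebra map between Galois extensions of the same ring is bijective. Thus if
$S/R$ and $B/A$ are Galois, any equivariant ring homomorphism $S\to B$ induces
an isomorphism of Galois extensions $S\otimes_RA\cong B$.

\item[(G4)] If $B/A$ is Galois and $A$ is semilocal, then $B$ has a normal
basis, that is, an $A$-basis $b,\sigma(b),\ldots,\sigma^{p-1}(b)$.
\end{enumerate}

Let $\Gamma=\langle t\rangle$ be a second group of order $p$. We write elements
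of the group ring $B[\Gamma]$ as $f=f(t)=\sum f_it^i$, with indices read modulo
$p$, and let $\sigma$ act on the coefficients only. Let $N(f)=\det(f_{i-j})$ be
the determinant of multiplication by $f$. Then $f$ is a unit exactly when
$N(f)$ is. The \emph{resolvent} of $b\in B$ is
$$\hat b=\sum_{i=0}^{p-1}b_it^i,\qquad b_i=\sigma^{-i}(b).$$

\begin{lemma}\label{normal}
Let $B/A$ be $C_p$ Galois. An element $b$ generates a normal basis if and only
if $\hat b$ is a unit. In that case $b$ can be multiplied by a unit of $A$ so
that $\sum b_i=1$.
\end{lemma}

\begin{proof}
By (G2), elements $c_0,\ldots,c_{p-1}$ form an $A$-basis of $B$ if and only if
$\det(\sigma^j(c_i))$ is a unit. For $c_i=b_i$ this determinant is $N(\hat b)$.
If $\hat b$ is a unit then $\hat b(1)=\sum b_i$ is a unit fixed by $\sigma$,
and we divide by it.
\end{proof}

\section{Working over $\Z$}

We begin with the generic resolvent. Let $y_1,\ldots,y_{p-1}$ be
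indeterminates, put $y_0=1-y_1-\cdots-y_{p-1}$, and let $\sigma$ act on
$\Z[y]=\Z[y_1,\ldots,y_{p-1}]$ by $\sigma(y_i)=y_{i-1}$. Set
$$u=\sum_{i=0}^{p-1}y_it^i=1+\sum_{i=1}^{p-1}y_i(t^i-1),
\qquad\text{so that}\qquad\sigma(u)=tu.$$
Since $(t^i-1)^p\equiv0$ modulo $p$, we have $u^p\equiv1$ modulo $p$. Also
$u(1)=1$. We can therefore define $x_1,\ldots,x_{p-1}\in\Z[y]$ by
\begin{equation}\label{x}
u^p=1+p\sum_{i=1}^{p-1}x_i(t^i-1).
\end{equation}
The $x_i$ are fixed by $\sigma$, because $u^p$ is. Put $C=N(u^p)$, an element of
$1+p\Z[x]$, and
$$R=\Z[x_1,\ldots,x_{p-1}][1/C]\ \subset\ P=\Z[y][1/C].$$
Then $u^p$ is a unit of $R[\Gamma]$, and $u$ is a unit of $P[\Gamma]$. We
compute in the field $\Q(\rho)(y)$, with $\sigma$ fixing $\rho$.

\begin{lemma}\label{key}
The $x_i$ are algebraically independent, and remain so modulo $p$. Moreover
$P\cap R[\rho,1/p]=R$.
\end{lemma}

\begin{proof}
Differentiate (\ref{x}) with respect to $y_j$ and cancel $p$:
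$$u^{p-1}(t^j-1)=\sum_{i=1}^{p-1}\frac{\partial x_i}{\partial y_j}\,(t^i-1).$$
So the Jacobian matrix is the matrix of multiplication by $u^{p-1}$ on the
augmentation ideal, which has the $t^i-1$ as a basis. It is invertible modulo
$p$, since $u^p\equiv1$.

We apply the usual Jacobian argument. Suppose $H$ is a nonzero polynomial over
$\F_p$, of least degree, with $H(x)=0$ in $\F_p[y]$. By the chain rule all
partial derivatives of $H$ vanish at $x$, so by minimality they are zero. Then
$H=H_1^p$, and $H_1(x)=0$ contradicts minimality. Thus the $x_i$ are independent
modulo $p$. They are independent over $\Z$ as well, since a relation can be
divided by its content.

As $C\equiv1$ modulo $p$, we have shown that $R/pR=\F_p[x]$ injects into
$P/pP=\F_p[y]$. That is, $R\cap pP=pR$. Hence $a\in P$ and $pa\in R$ imply
$a\in R$, and so $P\cap R[1/p]=R$. Finally, $1,\rho,\ldots,\rho^{p-2}$ are
linearly independent over $\Q(y)$, so $P\cap R[\rho,1/p]=P\cap R[1/p]$.
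\end{proof}

For each nonzero residue $k$ modulo $p$ choose an integer $e_k$ with
$ke_k\equiv-1$ modulo $p$. Define $w_i\in P$ and $S\subset P$ by
\begin{equation}\label{v}
v=\prod_{k=1}^{p-1}u(t^k)^{e_k}=\sum_{i=0}^{p-1}w_it^i,
\qquad S=R[w_0,\ldots,w_{p-1}].
\end{equation}
Since $\sum ke_k\equiv-(p-1)\equiv1$, we have $\sigma(v)=tv$. In other words
$\sigma(w_i)=w_{i-1}$, so $\sigma$ acts on $S$ and $v$ is the resolvent of
$w_0$. Note that $v$ is a unit of $S[\Gamma]$, because $v^p$ is a unit of
$R[\Gamma]$.

\begin{proposition}\label{galois}
$S/R$ is $C_p$ Galois, with normal basis $w_0,\ldots,w_{p-1}$.
\end{proposition}

\begin{proof}
Put $E=R[\rho,1/p]$, $\alpha_k=u(\rho^k)$ and $\beta=v(\rho)$. Each
$\alpha_k^p$ is a unit of $E$, hence so is $\beta^p$, and
$\sigma(\beta)=\rho\beta$. For $0<j<p$ we have
$$v(\rho^j)=\prod_k\alpha_{jk}^{\,e_k},\qquad
\beta^j=\prod_k\alpha_{jk}^{\,je_{jk}},\qquad
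e_k\equiv je_{jk}\pmod p.$$
Thus $v(\rho^j)\in E\beta^j$. This holds for $j=0$ too, as $v(1)=1$. The formula
\begin{equation}\label{fourier}
w_i=\frac1p\sum_{j=0}^{p-1}\rho^{-ij}v(\rho^j)
\end{equation}
now shows that $S$ lies in the ring $E+E\beta+\cdots+E\beta^{p-1}$. A fixed
element of this ring equals its average over $C_p$, which lies in $E$. By
Lemma~\ref{key}, the fixed ring of $S$ is therefore $R$.

Suppose $M$ is a maximal ideal of $S$ containing $\sigma^j(b)-b$ for all
$b\in S$. Then $t^jv=v$ in $(S/M)[\Gamma]$. Cancelling the unit $v$ gives
$t^j=1$, so $p$ divides $j$. Hence $S/R$ is Galois by (G1), and the $w_i$ form
a normal basis by Lemma~\ref{normal}.
\end{proof}

\begin{theorem}\label{main}
Let $B/A$ be a $C_p$ Galois extension. Assume that $A$ is semilocal, or just
that $B/A$ has a normal basis. Then there is a homomorphism $\psi:R\to A$ with
$B\cong S\otimes_\psi A$ as $C_p$ Galois extensions.
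\end{theorem}

\begin{proof}
By (G4) and Lemma~\ref{normal} there is a $b\in B$ with $\hat b$ a unit and
$\sum b_i=1$. The equivariant map $\Z[y]\to B$, $y_i\mapsto b_i$, sends $C$ to
the unit $N(\hat b)^p$, so it extends to $P$. Restrict it to $S$ and apply (G3).
\end{proof}

\begin{corollary}\label{lift}
Let $A'\to A$ be a surjection such that every element of $1+pA'$ with
invertible image is invertible. Then each $B/A$ as in Theorem~\ref{main} is
isomorphic, as a $C_p$ Galois extension, to $B'\otimes_{A'}A$ for some $C_p$
Galois $B'/A'$.
\end{corollary}

\begin{proof}
Lift the $\psi(x_i)$ arbitrarily to $A'$. As $\Z[x]$ is a polynomial ring, this
defines a map $\Z[x]\to A'$. The image of $C$ is a unit by hypothesis, so the
map extends to $R$. Take $B'=S\otimes_RA'$.
\end{proof}

This completes the proof of Saltman's theorem and of its corollary. In
particular, every $C_p$ Galois extension of the residue field of a local ring
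lifts to that ring.

Theorem~\ref{main} also applies to every $C_p$ Galois $B/A$ when $1+pA$ consists
of units. Indeed, take any $b$ of trace one. The map $y_i\mapsto b_i$ sends $C$
into $1+pA$, so $\hat b$ is a unit and $b$ generates a normal basis.

For $p=2$ and $e_1=1$ we have $v=u$, $C=1-4x_1$, and the $w_i$ are the roots of
$Z^2-Z+x_1$. For $p=3$ take $v=u(t)^2u(t^2)$, and write $m=x_1+x_2$ and
$n=x_1^2+x_1x_2+x_2^2$. Then $C=1-9m+27n$, and the $w_i$ are the roots of
$$Z^3-Z^2+(3m-9n)Z+n+9mn-3m^2.$$

\section{Two polynomials}

The resolvent also leads quickly to the known polynomial over $\Z[\rho]$
(compare \cite{Su1}). Put $\eta=\rho-1$ and $\delta_i=(\rho^i-1)/\eta$. Then
$\delta_i\equiv i$ modulo $\eta$. For $0<i<p$ the element $\delta_i$ is a unit,
because $\rho-1$ and $\rho^i-1$ divide each other. From
$p=\prod_{i=1}^{p-1}(1-\rho^i)$ and Wilson's theorem we see that $p/\eta^{p-1}$
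is a unit congruent to $-1$ modulo $\eta$. Set
$$F(Z)=\prod_{i=0}^{p-1}(Z-\delta_i),\qquad\text{so that}\qquad
1+\eta^pF(Z)=(1+\eta Z)^p.$$
This is the polynomial called $Z^p+g(Z)$ in \cite{S2}. It reduces to $Z^p-Z$
modulo $\eta$ and satisfies $F(\rho Z+1)=F(Z)$. With $X$ an indeterminate, let
$$R_\rho=\Z[\rho][X][1/(1+\eta^pX)],\qquad T=R_\rho[Z]/(F(Z)-X).$$
Thus $T=\Z[\rho][Z][1/(1+\eta Z)]$. Let $\sigma$ act on $T$ over $R_\rho$ by
$\sigma(Z)=\rho Z+1$.

\begin{theorem}\label{withrho}
$T/R_\rho$ is $C_p$ Galois. If $B/A$ is as in Theorem~\ref{main} and $A$ is a
$\Z[\rho]$-algebra, then $B\cong T\otimes_{R_\rho}A$ as $C_p$ Galois extensions,
for some $\Z[\rho]$-algebra map $R_\rho\to A$.
\end{theorem}

\begin{proof}
Write a nonzero element of $T$ as a polynomial in $Z$ over $R_\rho$ of degree
$d<p$. Then $\sigma$ multiplies its leading coefficient by $\rho^d$, so the
fixed ring is $R_\rho$. For $0<j<p$ the element
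$\sigma^j(Z)-Z=\delta_j(1+\eta Z)$ is a unit, so (G1) applies.

Take $b$ as in the proof of Theorem~\ref{main} and put $\theta=\sum\delta_ib_i$.
Then $1+\eta\theta=\hat b(\rho)$ is a unit, and $\delta_{i+1}=\rho\delta_i+1$
gives $\sigma(\theta)=\rho\theta+1$. So $Z\mapsto\theta$ defines an equivariant
map $T\to B$, and we use (G3).
\end{proof}

To obtain a polynomial free of $\rho$, take all the $e_k$ positive and set
$$\xi=\sum_{i=0}^{p-1}iw_i\in S,\qquad
h(Z)=\prod_{j=0}^{p-1}\bigl(Z-\sigma^j(\xi)\bigr)\in R[Z].$$

\begin{theorem}\label{poly}
The coefficients of $h$ lie in $\Z[x]$, and
$$h(Z)\equiv Z^p-Z+\sum_{i=1}^{p-1}ix_i\pmod p.$$
Suppose $1+pA$ consists of units, and for $a\in A^{p-1}$ let $h_a$ be the result
of substituting $a$ for $x$ in $h$. Then each $A[Z]/(h_a)$ is a $C_p$ Galois
extension of $A$, and every $C_p$ Galois extension of $A$ has this form.
\end{theorem}

\begin{proof}
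Each $v(\rho^j)^p$ lies in $\Z[\rho][x]$, so by (\ref{fourier}) the $w_i$ are
integral over $\Q[x]$. The coefficients of $h$ therefore lie in $R\cap\Q[x]$.
This is $\Z[x]$ by Gauss's lemma, as $C$ has constant term $1$.

Put $\theta=\sum\delta_iy_i\in P[\rho]$, so $u(\rho)=1+\eta\theta$. Modulo
$\eta^2$ we have $u(\rho^k)\equiv1+k\eta\theta$, and hence
$$1+\eta\xi\equiv v(\rho)\equiv1+\eta\theta\sum_kke_k\equiv1+\eta\theta.$$
Thus modulo $\eta$ we have $\xi\equiv\theta$ and $\sigma^j(\xi)\equiv\theta+j$,
so that $h(Z)\equiv Z^p-Z-F(\theta)$. Setting $t=\rho$ in (\ref{x}) gives
$$F(\theta)=(p/\eta^{p-1})\sum\delta_ix_i\equiv-\sum ix_i\pmod\eta.$$
The congruence for $h$ follows, because $\F_p[x]$ injects into
$\F_p[y]=P[\rho]/(\eta)$ by Lemma~\ref{key}.

In particular the discriminant $\det(\sigma^j(\xi^i))^2$ of $h$ is $\pm1$ modulo
$p$. Any substitution $x\mapsto a$ therefore makes both $C$ and this
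discriminant units of $A$. So it defines a map $R\to A$, and by (G2) the
elements $1,\xi,\ldots,\xi^{p-1}$ form a basis of the Galois extension
$S\otimes_RA$. That is, $S\otimes_RA\cong A[Z]/(h_a)$. All $C_p$ Galois
extensions of $A$ occur, by Theorem~\ref{main} and the remark following
Corollary~\ref{lift}.
\end{proof}

\appendix

\section*{Appendix}

Theorem 2.7 of \cite{S2} is stated for one particular extension. We check that
it is our $S/R$, for a suitable choice of the $e_k$.

In multiplicative notation, Saltman's definition is as follows. Let $s$ be a
primitive root modulo $p$ with $s^{p-1}=1+pr$ and $r$ prime to $p$. Let
$\tau(\rho)=\rho^s$, let $\tau$ fix indeterminates $z_0,\ldots,z_{p-2}$, and put
$c=1+\eta^p\sum z_i\rho^i$. Define $\tilde R$ and $a\in\tilde R$ by
$$\tilde R=\Z[\rho][z_0,\ldots,z_{p-2}]\Bigl[1\Big/\prod_{j=0}^{p-2}\tau^j(c)\Bigr],
\qquad 1+\eta^pa=\prod_{j=0}^{p-2}\tau^j(c)^{s^{p-2-j}}.$$
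Let $\tilde S=\tilde R[Z]/(F(Z)-a)$, the sign of $a$ being that of
\cite[Theorem~2.4]{S2}, with
$$\sigma(Z)=\rho Z+1,\qquad\tau(1+\eta Z)=(1+\eta Z)^s/c^r.$$
His generic extension is $\tilde S^\tau/\tilde R^\tau$.

Let $\tau$ act on $P[\rho]$ fixing $P$, and put $\gamma=u(\rho^{-s})$. By
(\ref{x}),
$$\gamma^p=1+\sum_{i=1}^{p-1}x_i\,p(\rho^{-si}-1).$$
The numbers $p(\rho^{-si}-1)$ form a $\Z$-basis of
$p\eta\Z[\rho]=\eta^p\Z[\rho]$. So setting $c=\gamma^p$ amounts to an invertible
$\Z$-linear change of variables between the $z_i$ and the $x_i$. Since
$C=\prod_ku(\rho^k)^p=\prod_j\tau^j(c)$, it identifies $\tilde R$ with
$R[\rho]$.

Choose $e_k=s^{p-2-j}$ for $k\equiv-s^{j+1}$, $0\le j\le p-2$. Then
$ke_k\equiv-1$, as required, and
$$\beta=v(\rho)=\prod_{j=0}^{p-2}\tau^j(\gamma)^{s^{p-2-j}}.$$
Consequently $\beta^p=1+\eta^pa$ and
$\tau(\beta)=\beta^s\gamma^{1-s^{p-1}}=\beta^s/c^r$. The proof of
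Theorem~\ref{withrho}, applied to $S[\rho]/R[\rho]$ with $b=w_0$, now gives an
isomorphism $\tilde S\cong S[\rho]$ taking $1+\eta Z$ to $\beta$. It respects
both $\sigma$ and $\tau$. Passing to the fixed rings of $\tau$ identifies
$\tilde S^\tau/\tilde R^\tau$ with $S/R$.

\end{document}
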